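\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}

\title[The annulus equation for SLE(8/3)]
{A short proof of the annulus equation for SLE(8/3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bauer's theorem that the probability for chordal
$\SLE_{8/3}$ in the unit disk to miss the concentric disk of radius $q$ is
smooth and solves a parabolic equation. We run the curve for one small time
step, make the hole nearly round again with an explicit deterministic map, and
absorb the error by monotonicity. The uniqueness clause of that theorem is false
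as stated. We exhibit further solutions, and prove uniqueness under a decay
condition as $q$ tends to one.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the probability that chordal $\SLE_{8/3}$ misses a hole
in its domain. Write $P_{D,z\to w}$ for the law of this curve $\gamma$ in a
simply connected domain $D$. An obstacle attached to the boundary is missed with
probability $|\Phi'(z)\Phi'(w)|^{5/8}$, where $\Phi$ maps the complement of the
obstacle conformally onto $D$ and fixes $z$ and $w$, \cite{LSW}. For an obstacle
in the interior there is no such map. The basic example is
\[
F(a,x)=P_{\U,e^{ix}\to1}\{\gamma\cap C_a=\emptyset\},\qquad
(a,x)\in\Lambda=(-\infty,0)\times(0,2\pi),
\]
where $\U$ is the unit disk and $C_a=\{|z|\le e^a\}$. Throughout, $q=e^a$,
$r=-a$, and a prime on a function is a derivative in the space variable. Set
\begin{gather*}
R(z)=4\sum_{n=1}^\infty\frac{q^{2n}}{1-q^{2n}}\sin nz,\qquad |\Im z|<2r,\\
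b=R(x)-\frac23\cot\frac x2,\qquad
V=\frac58\Big[R'(0)+R'(x)-R(x)\cot\frac x2\Big].
\end{gather*}
The main theorem of Bauer's paper, \cite[Theorem 6.1]{Bauer}, says that $F$ is a
classical solution of
\begin{equation}\label{E:pde}
LF\equiv\partial_aF+\tfrac43F''+bF'+VF=0,
\end{equation}
symmetric about $x=\pi$, with limit $1$ at $x=0$, at $x=2\pi$, and at
$a=-\infty$. It gives the equation in two forms involving elliptic functions. We
prove these statements in Theorem \ref{T:main}.

Bauer's theorem also asserts that these conditions determine $F$. This is not
so. Equation \eqref{E:pde} propagates data in the direction of decreasing $a$,
so a condition is needed at $a=0$. In Section \ref{S:other} we give explicit
further solutions which satisfy all of the stated conditions, take values in
$[0,1]$, and even tend to $0$ as $a\nearrow0$. We replace the assertion by
Theorem \ref{T:unique}: $F$ is the smallest nonnegative solution of Bauer's
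problem, and the only solution such that
\begin{equation}\label{E:decay}
|f(a,x)|\le C e^{-c\,d(x)/r}\quad(0<r<1)\quad
\text{for some $C<\infty$, $c>3\pi/8$.}
\end{equation}
Here $d(x)=\min\{x,2\pi-x\}$. The argument also recovers the thin annulus
asymptotics of \cite{Bauer}, now with the exact prefactor, and its stochastic
representation of $F$, with one constant corrected.

The derivation in \cite{Bauer} follows the random conformal map from the slit
annulus onto a round one. It uses the Komatu--Loewner equation, Hadamard's
variational formula, It\^o calculus involving three derivatives of the map,
three changes of measure, and the Feynman--Kac formula. Later treatments cover
all $\kappa\le4$. Zhan \cite{Zhan1,Zhan2} and Lawler \cite{Lawler} combine the
annulus Loewner equation with Feynman--Kac representations. Jahangoshahi and
Lawler \cite{JL} combine it with H\"ormander's theorem, and Dub\'edat
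\cite{Dubedat} treats general bordered surfaces by means of Virasoro
representations.

Our approach is never to uniformize. After a short time $t$, the ordinary radial
Loewner flow has deformed the hole in a way which is deterministic to first
order. The map $z\mapsto z+tR(z-x)$, in logarithmic coordinates, makes it round
again up to $o(t)$. A larger hole is harder to miss, so the remaining error can
be absorbed in the radius without knowing any regularity of $F$. The result is an
approximate mean value property, from which $b$ and $V$ are read off by first
order Taylor expansion. No annulus Loewner equation, restriction martingale, or
change of measure occurs. It\^o's formula enters the proof of \eqref{E:pde} only
through standard facts on SLE in simply connected domains.

Several ingredients are borrowed. The function $\cot(z/2)+R(z)$ is Villat's
kernel, the vector field of the Komatu--Loewner equation. Lemma \ref{L:cov}
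contains the covariance rule which \cite{Bauer} attributes to Beffara, and we
prove it by localizing to simply connected subdomains, as in
\cite{Lawler,Dubedat}. Obtaining smoothness from a weak equation is the method
of \cite{Dubedat,PW}; see \cite{KV} for a general version. Lifting to the
covering strip is taken from \cite{Lawler,Zhan2}, and the substitution which
leads to a Legendre process is from \cite{Bauer}. The counterexample is a
screening integral of the kind studied in \cite{BKT}.

Section \ref{S:disk} collects what we need about SLE in the disk. Section
\ref{S:mean} proves the mean value property, and Section \ref{S:pde} deduces the
equation. Sections \ref{S:unique} and \ref{S:other} deal with uniqueness.

\section{Chordal SLE in the disk}\label{S:disk}

Besides conformal invariance, reflection symmetry, and the domain Markov
property at stopping times, we use three facts about $\SLE_{8/3}$.

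(1) \emph{Path properties.} In $\U$ the curve is a.s.\ a crosscut, that is, a
simple curve which meets the boundary exactly at its two endpoints, \cite{RS}.
In particular the curve $\gamma_1$ from $1$ to $0$ in the upper half-plane $\HH$
is a.s.\ bounded. A given interior point is a.s.\ missed,
\cite[Proposition 4]{Beffara}. In writing $\gamma\subset D$ we ignore the
endpoints.

(2) \emph{Restriction,} \cite[Theorem 6.1 and Proposition 3.3]{LSW}. For $D$
simply connected, with boundary analytic near $z$ and $w$, let
\[
\mu_{D,z,w}=\left|\frac{\Phi'(z)\Phi'(w)}{(\Phi(z)-\Phi(w))^2}\right|^{5/8}
P_{D,z\to w},
\]
where $\Phi$ maps $D$ conformally onto a disk or half-plane. The factor does not
depend on the choice of $\Phi$. If $D'\subset D$ is simply connected and agrees
with $D$ near $z$ and $w$, then $\mu_{D',z,w}$ is the restriction of
$\mu_{D,z,w}$ to $\{\gamma\subset D'\}$.

(3) \emph{Radial coordinates,} \cite[Theorem 3]{SW}. Parametrize the curve from
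$e^{ix}$ to $1$ in $\U$ by capacity seen from $0$. It is then a radial
$\SLE(\kappa;\kappa-6)$ with $\kappa=8/3$. That is, when points of
$\U\setminus\{0\}$ are written as $e^{iz}$, the normalized maps
$g_t:\U\setminus\gamma[0,t]\to\U$ satisfy
\begin{equation}\label{E:radial}
\partial_tg_t(z)=\cot\frac{g_t(z)-\xi_t}2,\qquad g_0(z)=z.
\end{equation}
Here $\xi_t$ is the image of the tip, $\upsilon_t=g_t(0)$ is the image of the
target, and $X=\xi-\upsilon$ is the Legendre process
\begin{equation}\label{E:X}
X_t=x+W_t-\frac23\int_0^t\cot\frac{X_s}2\,ds,\qquad W_t=\sqrt{8/3}\,B_t,
\end{equation}
with $B$ a standard Brownian motion. This holds up to the exit time $\sigma$ of
$X$ from $(0,2\pi)$.

\begin{lemma}\label{L:cov}
Let $D$ be a disk or a strip, and $\Omega\subset D$ a domain which agrees with
$D$ near $z,w\in\partial D$. Let $\phi:\Omega\to\U$ be locally conformal. Assume
that $\phi$ extends conformally to neighborhoods of $z$ and $w$, where it maps
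$\partial D$ into $\partial\U$, and that $\phi(z)\ne\phi(w)$. If $\Gamma$ is the
set of crosscuts $\gamma\subset\Omega$ from $z$ to $w$ on which $\phi$ is
one-to-one, then
\[
\mu_{D,z,w}(\Gamma)
=|\phi'(z)\phi'(w)|^{5/8}\,\mu_{\U,\phi(z),\phi(w)}(\phi(\Gamma)).
\]
\end{lemma}

\begin{proof}
A locally conformal map which is one-to-one on a compact set is one-to-one near
that set. By the Schoenflies theorem a crosscut has arbitrarily thin simply
connected neighborhoods in $D$. So $\Gamma$ is the union of the sets
$\{\gamma\subset D'\}$, where $D'\subset\Omega$ is simply connected, agrees with
$D$ near $z,w$, and $\phi$ is one-to-one on $D'$. These sets are open in the
Hausdorff metric on crosscuts, which is separable. Hence $\Gamma$ is a countable
disjoint union of Borel sets $\Gamma_n\subset\{\gamma\subset D_n\}$, with $D_n$
of this kind. By conformal invariance,
\[
\mu_{D_n,z,w}(\Gamma_n)
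=|\phi'(z)\phi'(w)|^{5/8}\,\mu_{\phi(D_n),\phi(z),\phi(w)}(\phi(\Gamma_n)),
\]
and by (2) we may replace $D_n$ by $D$ and $\phi(D_n)$ by $\U$. The sets
$\phi(\Gamma_n)$ are disjoint, because a curve has at most one lift starting at
$z$. Now sum over $n$.
\end{proof}

The next lemma lets us trade an error in $x$ for an error in $a$.

\begin{lemma}\label{L:mono}
$F$ is measurable, and
\[
F(a_2,x_2)\le F(a_1,x_1)\quad\text{if}\quad
e^{a_2}-e^{a_1}\ge2\,|\cot(x_2/2)-\cot(x_1/2)|.
\]
\end{lemma}

\begin{proof}
The map $m(u)=(u-i)/(u+i)$ sends $\HH$, $-\cot(x/2)$, $\infty$ to $\U$,
$e^{ix}$, $1$. So if $\gamma_0$ is $\SLE_{8/3}$ in $\HH$ from $0$ to $\infty$,
then $F(a,x)$ is the probability that
\[
\inf_{u\in\gamma_0}|m(u-\cot(x/2))|>e^a.
\]
Since $|m'|\le2$ on $\overline{\HH}$, the left-hand side is a $2$-Lipschitz
function of $\cot(x/2)$. Both claims follow.
\end{proof}

\section{A mean value property}\label{S:mean}

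The function $R$ is odd, $2\pi$-periodic, and real on the real axis. It is
chosen so that
\begin{equation}\label{E:villat}
\Im\big[\cot(z/2)+R(z)\big]=-1\qquad\text{if }\Im z=r.
\end{equation}
Indeed, for $z=y+ir$ we have $\cot(z/2)=-i(1+2\sum_{n\ge1} q^ne^{iny})$, while
$\Im\sin nz=\frac12(q^{-n}-q^n)\cos ny$ gives
$\Im R(z)=2\sum_{n\ge1} q^n\cos ny$.

Extend $F$ by zero outside $\Lambda$, and set
\[
T_t^\pm F(a,x)=(1+tV)\,\E\,F\big(a+t\pm t^{5/4},\;x+tb+W_t\big),
\]
with $b$ and $V$ evaluated at $(a,x)$.

\begin{proposition}\label{P:mean}
As $t\searrow0$, uniformly on compact subsets of $\Lambda$,
\[
T_t^+F-o(t)\le F\le T_t^-F+o(t).
\]
\end{proposition}

\begin{proof}
We work on the event $\mathcal E=\{\max_{s\le t}|W_s|\le t^{1/3}\}$, whose
complement has probability $o(t)$. All error bounds below are deterministic and
locally uniform in $(a,x)$, and $t$ is small.

By \eqref{E:radial} and \eqref{E:X} we have $\sigma>t$, and
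$\xi_s=x+O(t^{1/3})$, $\upsilon_s=O(t)$ for $s\le t$. Inserting this in the same
two equations gives
\begin{align}
X_t&=x+W_t-\tfrac23t\cot(x/2)+O(t^{4/3}),\label{E:Xt}\\
g_t(z)&=z+t\cot\frac{z-x}2+O(t^{4/3}),\qquad\Im z\ge r.\label{E:gt}
\end{align}
In particular $\gamma[0,t]$ misses $C_a$. Let $\Omega$ be the complement in $\U$
of the image of $C_a$ under $g_t$. By the domain Markov property,
\begin{equation}\label{E:markov}
F(a,x)=\E\big[P_{\U,e^{i\xi_t}\to e^{i\upsilon_t}}\{\gamma\subset\Omega\};
\,\mathcal E\big]+o(t).
\end{equation}

Now let
\[
\psi(z)=z+tR(z-x).
\]
On the strip $|\Im z|<3r/2$ we have $\Re\psi'>0$, so $\psi$ is one-to-one there.
It preserves the real axis and commutes with translation by $2\pi$. Hence
$\phi(e^{iz})=e^{i\psi(z)}$ preserves the unit circle and maps $\Omega$
conformally onto a ring domain in $\U$ which surrounds $0$. By \eqref{E:gt} and
\eqref{E:villat},
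\begin{equation}\label{E:round}
\Im\psi(g_t(z))=r-t+O(t^{4/3})\qquad\text{if }\Im z=r.
\end{equation}
Thus the hole $\U\setminus\phi(\Omega)$ lies between two disks
$C_{a+t\pm O(t^{4/3})}$.

Put $Y=\psi(\xi_t)-\psi(\upsilon_t)$. Since $R$ is odd, \eqref{E:Xt} gives
\begin{equation}\label{E:Y}
Y=X_t+tR(x)+O(t^{4/3})=x+tb+W_t+O(t^{4/3}).
\end{equation}
By Lemma \ref{L:cov}, the probability inside \eqref{E:markov} equals
$\lambda p$. Here $p$ is the probability that $\SLE_{8/3}$ in $\U$ from
$e^{i\psi(\xi_t)}$ to $e^{i\psi(\upsilon_t)}$ stays in $\phi(\Omega)$, and
\[
\lambda=\left[\psi'(\xi_t)\,\psi'(\upsilon_t)\,
\frac{\sin^2(X_t/2)}{\sin^2(Y/2)}\right]^{5/8}.
\]
Up to $O(t^{4/3})$, the three factors in the bracket are $1+tR'(0)$,
$1+tR'(x)$, and $1-tR(x)\cot(x/2)$. So $\lambda=1+tV+O(t^{4/3})$.

By \eqref{E:round} and rotation invariance, $p$ lies between two values
$F(a+t\pm O(t^{4/3}),Y)$. Since $t^{4/3}=o(t^{5/4})$, Lemma \ref{L:mono} and
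\eqref{E:Y} yield
\[
F(a+t+t^{5/4},x+tb+W_t)\le p\le F(a+t-t^{5/4},x+tb+W_t).
\]
Substituting in \eqref{E:markov} completes the proof.
\end{proof}

\section{The partial differential equation}\label{S:pde}

We use Weyl's lemma for parabolic operators: if $b$ and $V$ are smooth, every
distribution solution of $\partial_af+\frac43f''+bf'+Vf=0$ is given by a
$C^\infty$ function. This is the case of \cite[Theorem 1.1]{Hormander} in which
no brackets are needed.

To state the equation as in \cite{Bauer}, let $\zeta$ and $\wp=-\zeta'$ be the
Weierstrass functions for the periods $2\pi$, $2ia$. Let $\eta=\zeta(\pi)$, and
let
\[
\theta(x)=2\sum_{n=0}^\infty(-1)^nq^{(n+1/2)^2}\sin\big((n+\tfrac12)x\big),
\]
which is $\vartheta_1(x/2\pi)$ in the notation of \cite{Bauer}. With
$\ell=\theta'/\theta$, the following are classical,
\cite[Chapters XX, XXI]{WW}:
\begin{equation}\label{E:classical}
\begin{gathered}
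\ell(x)=\zeta(x)-\frac\eta\pi x=\frac12\Big[\cot\frac x2+R(x)\Big],\qquad
R'(0)=\frac16-\frac{2\eta}\pi,\\
\partial_a\ln\theta=-\ell'-\ell^2,\qquad
\partial_a\ln\theta'(0)=\frac{3\eta}\pi.
\end{gathered}
\end{equation}

\begin{theorem}\label{T:main}
$F$ is $C^\infty$ on $\Lambda$ and $LF=0$. That is,
\begin{align}\label{E:full}
-\partial_aF&=\frac43F''
+\Big[2\zeta(x)-\frac{2\eta}\pi x-\frac53\cot\frac x2\Big]F'
+\frac{15}{16}\csc^2\frac x2\cdot F\notag\\
&\quad-\frac54\Big(\cot\frac x2\Big[\zeta(x)-\frac\eta\pi x\Big]
+\wp(x)+\frac{2\eta}\pi+\frac5{12}\Big)F.
\end{align}
Equivalently, $G=F\,\theta(x)^{3/4}\sin^{-5/4}(x/2)$ satisfies
\begin{equation}\label{E:G}
-\partial_aG=\frac43G''-\Big(\wp(x)+\frac{9\eta}{4\pi}\Big)G.
\end{equation}
Moreover $F(a,x)=F(a,2\pi-x)$ and $\lim_{a\to-\infty}F(a,x)=1$, and $F$ extends
continuously to $(-\infty,0)\times[0,2\pi]$ with $F(a,0)=F(a,2\pi)=1$.
\end{theorem}

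\begin{proof}
Let $\varphi\in C_c^\infty(\Lambda)$, $\varphi\ge0$, and write
$H_tf(a,x)=\E f(a,x+W_t)$. For small $t$ the map
$\Psi(a,x)=(a+t\pm t^{5/4},x+tb)$ is a diffeomorphism on a rectangle around the
support of $\varphi$, with Jacobian $1+tb'$. Changing variables and using the
symmetry of $H_t$, we get
\[
\iint\varphi\,T_t^\pm F=\iint F\,H_t\varphi_t,\qquad
\varphi_t=\frac{(1+tV)\varphi}{1+tb'}\circ\Psi^{-1}.
\]
By Taylor's formula,
$\varphi_t=\varphi+t[V\varphi-(b\varphi)'-\partial_a\varphi]+o(t)$ in $L^1$.
Also, $H_t$ is a contraction of $L^1$, and $H_tf=f+\frac43tf''+o(t)$ in $L^1$
for every test function $f$. So, for either sign,
\[
\iint\varphi\,(T_t^\pm F-F)
=t\iint F\,\big[-\partial_a\varphi+\tfrac43\varphi''-(b\varphi)'+V\varphi\big]
+o(t).
\]
By Proposition \ref{P:mean}, the integral on the right is both $\le0$ and
$\ge0$. Every real test function is a difference of nonnegative ones, so $LF=0$
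as a distribution. Hence $F$ agrees almost everywhere with a smooth solution
$\tilde F$.

By Lemma \ref{L:mono}, each point $(a,x)$ is the vertex of a small open sector
on which $F\le F(a,x)$, and of another on which $F\ge F(a,x)$. Approaching
$(a,x)$ in each sector through points where $F=\tilde F$, we get
$\tilde F(a,x)\le F(a,x)\le\tilde F(a,x)$. So $F=\tilde F$ everywhere.

The symmetry follows by reflection, and $F(a,x)\to P\{0\notin\gamma\}=1$ as
$a\to-\infty$. For $x<\pi$ the map $z\mapsto i(1-z)/(1+z)$ turns $\gamma$ into a
copy of $\tan(x/2)\gamma_1$, and $C_a$ into a compact subset of $\HH$. As
$\gamma_1$ is bounded, $F(a,x)\to1$ when $x\searrow0$. The convergence is
locally uniform in $a$, because $F$ is monotone in $a$.

It remains to rewrite the equation. Substituting $R=2\ell-\cot(x/2)$ and
$\ell'=-\wp-\eta/\pi$ in the definitions of $b$ and $V$ gives
\[
b=2\ell-\frac53\cot\frac x2,\qquad
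V=\frac{15}{16}\csc^2\frac x2
-\frac54\Big(\ell\cot\frac x2+\wp+\frac{2\eta}\pi+\frac5{12}\Big),
\]
which is \eqref{E:full}. The factor $\rho=\theta^{3/4}\sin^{-5/4}(x/2)$ has
$\rho'/\rho=3b/8$, so for any $f$
\[
\rho^{-1}\big(\partial_a+\tfrac43\partial_x^2\big)(\rho f)
=Lf+\big[-\tfrac34(\ell'+\ell^2)+\tfrac12b'+\tfrac3{16}b^2-V\big]f.
\]
The bracket equals
$\frac14\ell'+\frac54\wp+\frac{5\eta}{2\pi}=\wp+\frac{9\eta}{4\pi}$. Thus $Lf=0$
if and only if $\rho f$ solves \eqref{E:G}.
\end{proof}

\section{Thin annuli and uniqueness}\label{S:unique}

Let $S=\{0<\Im z<r\}$. For $0<y<2\pi$, let $p(r,y)$ be the probability that
$e^{iz}$ is one-to-one on the $\SLE_{8/3}$ curve in $S$ from $y$ to $0$.

\begin{proposition}\label{P:thin}
We have $F(a,x)=h(x)+h(2\pi-x)$, where
\[
h(y)=\left(\frac{\pi\sin(y/2)}{r\sinh(\pi y/2r)}\right)^{5/4}p(r,y).
\]
In particular, $F$ satisfies \eqref{E:decay} with $c=\pi/2$.
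\end{proposition}

\begin{proof}
A crosscut from $e^{ix}$ to $1$ which misses $C_a$ is homotopic in
$\overline\U\setminus C_a$ to one of the two boundary arcs. So its lift to $S$
starting at $x$ ends at $0$ or at $2\pi$. The total masses of $\mu_{S,x,0}$ and
$\mu_{\U,e^{ix},1}$ are $[(2r/\pi)\sinh(\pi x/2r)]^{-5/4}$ and
$[2\sin(x/2)]^{-5/4}$. Lemma \ref{L:cov}, with $\Omega=D=S$ and
$\phi(z)=e^{iz}$, shows that the first case has probability $h(x)$. By
reflection the second has probability $h(2\pi-x)$. Finally, with $s=\pi y/2r$,
we have $h(y)\le(s/\sinh s)^{5/4}\le Ce^{-s}$.
\end{proof}

\begin{remark}
For fixed $y$ we have $p(r,y)\to1$ as $r\to0$. Indeed, let
$\epsilon=e^{-\pi y/r}$. The maps $e^{\pi(z-y)/r}$ and $1-e^{-\pi z/r}$ turn the
curve in $S$ into copies of $\epsilon+(1-\epsilon)\gamma_1$ and
$(1-\epsilon)\gamma_1$. As $\gamma_1$ is bounded, the curve stays in
$|\Re z-y/2|<\pi$ with probability tending to one. Hence, as $a\nearrow0$,
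\[
F(a,x)\sim\Big(\frac{2\pi\sin(x/2)}r\Big)^{5/4}e^{-5\pi x/8r},\qquad0<x<\pi,
\]
with an extra factor $2$ at $x=\pi$. This contains \cite[Theorem 5.5]{Bauer}.
\end{remark}

Using the product formula for $\theta$ and \eqref{E:classical}, set
\begin{align*}
\Pi(a,x)&=\frac{\theta(x)}{2\theta'(0)\sin(x/2)}
=\prod_{n=1}^\infty\Big(1+\frac{\sin^2(x/2)}{\sinh^2nr}\Big),\\
U(a,x)&=\wp(x)-\frac14\csc^2\frac x2+\frac1{12}
=\sum_{n=1}^\infty\frac{2nq^{2n}}{1-q^{2n}}(1-\cos nx)\ge0.
\end{align*}

\begin{theorem}\label{T:unique}
Let $f\in C^{1,2}(\Lambda)$ solve $Lf=0$ and extend continuously to
$(-\infty,0)\times[0,2\pi]$ with $f(a,0)=f(a,2\pi)=1$. If $f$ satisfies
\eqref{E:decay}, then $f=F$. If $f\ge0$, then $f\ge F$. Furthermore, with $X$
and $\sigma$ as in \eqref{E:X},
\begin{equation}\label{E:rep}
\Pi(a,x)^{3/4}F(a,x)
=\E\Big[\exp\Big(-\int_0^\sigma U(a+s,X_s)\,ds\Big);\ \sigma<r\Big].
\end{equation}
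\end{theorem}

\begin{proof}
Let $k=\Pi^{3/4}f$. Inserting $\rho f=(2\theta'(0))^{3/4}\sin^{-1/2}(x/2)\,k$ in
\eqref{E:G} gives
\[
\partial_ak+\tfrac43k''-\tfrac23\cot(x/2)\,k'=Uk.
\]
By It\^o's formula, $k(a,x)=\E M_{\tau_n}$ for large $n$, where
\[
M_t=k(a+t,X_t)\exp\Big(-\int_0^tU(a+s,X_s)\,ds\Big)
\]
and $\tau_n=(r-1/n)\wedge\inf\{t:d(X_t)\le1/n\}$. On $\{\sigma<r\}$,
$M_{\tau_n}$ converges to the exponential in \eqref{E:rep}.

Suppose $f$ satisfies \eqref{E:decay}. With $d=d(x)$,
\[
\Pi\le\prod_{n=1}^\infty\Big(1+\frac{d^2}{4n^2r^2}\Big)
=\frac{\sinh(\pi d/2r)}{\pi d/2r}\le e^{\pi d/2r},
\]
so $|k|\le Ce^{-(c-3\pi/8)d/r}$ for $r<1$. Hence $M$ is bounded, and
$M_{\tau_n}\to0$ on $\{\sigma>r\}$. Therefore $k(a,x)$ equals the right-hand
side of \eqref{E:rep} whenever $P\{\sigma=r\}=0$. For fixed $x$ this excludes
only countably many $a$. Both sides are right-continuous in $a$, by bounded
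convergence, so they agree for all $a$.

By Theorem \ref{T:main} and Proposition \ref{P:thin}, this applies to $F$ as
well. We obtain \eqref{E:rep} and $f=F$. If instead $f\ge0$, Fatou's lemma shows
that $k$ is at least the right-hand side of \eqref{E:rep}, so $f\ge F$.
\end{proof}

\begin{remark}
Formula \eqref{E:rep} is the representation in \cite[Theorem 5.6]{Bauer}, except
that $U-1/12$ appears there in place of $U$. With that constant the limit of $F$
as $a\to-\infty$ would exceed $1$.
\end{remark}

\section{Other solutions}\label{S:other}

We finally show that \eqref{E:decay} cannot be dropped. Let
$\theta_0(y)=\theta_0(y|a)=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}e^{iny}$, which is
positive for real $y$, and set
\[
N(a,x)=\theta'(0)^{23/12}\,\theta(x)^{3/4}\sin^{5/4}\frac x2
\int_0^{2\pi}\frac{\theta_0(2y-x\,|\,4a/3)}
{[\theta_0(y)\,\theta_0(y-x)]^{3/2}}\,dy.
\]

\begin{proposition}\label{P:other}
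We have $LN=0$, $N(a,x)=N(a,2\pi-x)$, and $0<N\le Cq^{2/3}\sin^2(x/2)$ on
$\Lambda$. Also $N\to0$ uniformly as $a\nearrow0$. Thus, for every real
$\varepsilon$, $F+\varepsilon N$ is a bounded function with all the properties
listed in Theorem \ref{T:main}.
\end{proposition}

\begin{proof}
The substitution $y\mapsto-y$ gives the symmetry. Let $\ell=\ell(x)$, and let
$\ell_1,\ell_2$ and $\ell_1',\ell_2'$ be the values of $(\ln\theta_0)'$ and
$(\ln\theta_0)''$ at $y$, $y-x$. Since $\theta_0(y)$ is a constant multiple of
$e^{iy/2}\theta(y+ir)$, we have $(\ln\theta_0)'(y)=\ell(y+ir)+i/2$. We use the
classical identity
\[
\Big(\sum_j\zeta(z_j)\Big)^2+\sum_j\zeta'(z_j)=0\qquad\text{if }z_1+z_2+z_3=0,
\]
see \cite[Chapter XX]{WW}. At the points $x$, $-y-ir$, $y-x+ir$ it reads
\[
(\ell-\ell_1+\ell_2)^2+\ell'+\ell_1'+\ell_2'=-3\eta/\pi.
\]
Put $J=\big(\theta(x)/[\theta_0(y)\theta_0(y-x)]\big)^{3/2}$ and
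$\mathcal D=\partial_a+\frac43\partial_x(\partial_x+\partial_y)$. Both $\theta$
and $\theta_0$ solve $\partial_af=-f''$, so
\begin{align*}
\mathcal DJ/J&=-\tfrac32(\ell'+\ell^2-\ell_1'-\ell_1^2-\ell_2'-\ell_2^2)
+2\ell'+3(\ell+\ell_2)(\ell-\ell_1)\\
&=\tfrac32\big[(\ell-\ell_1+\ell_2)^2+\ell'+\ell_1'+\ell_2'\big]-\ell'
=\wp(x)-\frac{7\eta}{2\pi}.
\end{align*}
Let $\Theta,\Theta',\Theta''$ denote $\theta_0(\,\cdot\,|\,4a/3)$ and its
derivatives at $2y-x$. Then
\[
\mathcal D(J\Theta)-\Theta\,\mathcal DJ
=-\tfrac83J\Theta''-\tfrac43\Theta'\partial_yJ
=-\tfrac43\partial_y(J\Theta').
\]
All $y$-derivatives integrate to zero over a period. So
$I=\int_0^{2\pi}J\Theta\,dy$ satisfies
$\partial_aI+\frac43I''=(\wp-7\eta/2\pi)I$. By \eqref{E:classical},
$\rho N=\theta'(0)^{23/12}I$ then solves \eqref{E:G}, and hence $LN=0$.

For $r\ge1$ the integrand in $N$ is bounded, $\theta'(0)\le Cq^{1/4}$, and
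$\theta(x)\le Cq^{1/4}\sin(x/2)$. This gives the bound on $N$. For $r<1$ we use
Poisson summation: $\theta_0(y)$ and $\theta(y)$ are equal to
\[
\sqrt{\pi/r}\,\sum_{n\in\mathbb Z}(\pm1)^ne^{-(y-(2n+1)\pi)^2/4r},
\]
with the upper and the lower sign, respectively. Let $\delta(y)$ be the distance
from $y$ to the odd multiples of $\pi$. Then $\theta_0(y)$ is comparable to
$r^{-1/2}e^{-\delta(y)^2/4r}$, and
$|\theta'(y)|\le Cr^{-3/2}e^{-\delta(y)^2/4r}$. Integrating from the nearer of
$0,2\pi$ gives $\theta(x)\le Cr^{-3/2}\sin(x/2)e^{-\delta(x)^2/4r}$. Hence
\[
N\le Cr^{-3}\sin^2\frac x2\,
\exp\Big(-\frac{23\pi^2}{48r}+\frac3{16r}\max_yQ\Big),
\]
where $Q=2\delta(y)^2+2\delta(y-x)^2-\delta(x)^2-\delta(2y-x)^2$. Choose
$\alpha,\beta\in[-\pi,\pi]$ congruent to $y$, $y-x$ modulo $2\pi$. Since
$\delta(v)^2=(\pi-|v|)^2$ for $|v|\le2\pi$,
\[
Q=2\pi^2-2\pi\big(2|\alpha|+2|\beta|-|\alpha-\beta|-|\alpha+\beta|\big)
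\le2\pi^2.
\]
So $N\le Cr^{-3}e^{-5\pi^2/48r}\sin^2(x/2)$ for $r<1$, which proves the
remaining claims.
\end{proof}

\begin{remark}
By \cite[Corollary 5]{Beffara}, $1-F$ is at least a positive constant times
$q^{2/3}\sin^2(x/2)$ for $q<1/2$, and by monotonicity for all $q$. So
$0\le F+\varepsilon N\le1$ for small $\varepsilon>0$. Requiring a solution to
take values in $[0,1]$ therefore does not restore uniqueness.
\end{remark}

\end{document}
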